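\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\al}{{\alpha}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Strong Lefschetz property for Jacobian modules]
{On the strong Lefschetz property for Jacobian modules of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C:f=0$ be a reduced complex plane curve. When its bundle of logarithmic vector fields is unstable, Dimca and Sticlaru proved a partial strong Lefschetz property for the Jacobian module $N(f)$, and described the jumping lines by means of a Bourbaki ideal. We show that the full strong Lefschetz property for $N(f)$ is false, both for unstable and for stable bundles. In the positive direction, we enlarge their range of degrees, and we prove that multiplication by the cube of a generic linear form always has maximal rank on $N(f)$, as well as on any Artinian complete intersection in three variables. We also compute the splitting type along every line, with no assumption on stability.
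\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ and let $C:f=0$ be a reduced curve of degree $d$ in $X=\PP^2$. The syzygies among the partial derivatives of $f$ form a graded module $AR(f)$. We write $r=mdr(f)$ for its initial degree and $E_C$ for the associated rank two vector bundle, a twist of the bundle of logarithmic vector fields along $C$. The Jacobian module $N(f)=H^0_{\bf m}(S/J_f)$, where $J_f=(f_x,f_y,f_z)$ and ${\bf m}=(x,y,z)$, has finite length. It has the {\it strong Lefschetz property} if, for a generic line $L:\al_L=0$, all the maps
\begin{equation}\label{eqL}
\al_L^{q-p}:N(f)_p\to N(f)_q,\qquad p<q,
\end{equation}
have maximal rank.

Maximal rank is known for $q-p=1$. This was proved for Artinian complete intersections in \cite{HMNW}, for $N(f)$ by Dimca and Popescu \cite{DP}, and for the first cohomology module of any rank two bundle on $X$ in \cite{FFP}. The case $q-p=2$ follows from Hulek's work \cite{Hu}, see \cite[Remark 4.7]{DS} and Marangone \cite[Proposition 4.1]{Ma}. When $E_C$ is unstable, by which we mean not stable, Dimca and Sticlaru \cite[Theorem 3.2 and Corollary 3.3]{DS} showed that \eqref{eqL} is bijective for
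$$d+r-3\le p<q\le 2d-r-3.$$
They also expressed the splitting type of an unstable $E_C$ along a line $L$ in terms of the intersection of $L$ with a finite scheme $Z$, defined by a Bourbaki ideal \cite[Theorems 5.4 and 5.10]{DS}. The full strong Lefschetz property is conjectured for smooth curves, see \cite[Conjecture 1.3]{DI}. For singular curves it can fail for the non-Artinian algebra $S/J_f$, see \cite{MPT}, but this does not decide the question for $N(f)$.

Section 2 collects the known results we use. In section 3 we describe the module $N(f)$ by a residue pairing on $Z$. We deduce a formula for {\it the splitting type of $E_C$ along any line, for any curve}, see Theorem \ref{thmSplit}.

Section 4 contains the positive Lefschetz results. For $E_C$ unstable, Theorem \ref{thmUnst} shows that \eqref{eqL} has maximal rank as soon as
$$p\ge d+r-5\quad\text{or}\quad q\le 2d-r-1.$$
For an arbitrary curve, {\it the map \eqref{eqL} has maximal rank when $q-p=3$, and also when $q-p=4$ and $d$ is odd}, see Theorem \ref{thmCube} and Corollary \ref{corCube}. The proof studies a foliation on the dual plane which a failure would produce.

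Section 5 is auxiliary. There we write down a curve whose bundle $E_C$ is, up to a twist, a prescribed one. This transfers the above results to all rank two bundles on $X$ and to complete intersections, see Corollary \ref{corCI}.

Our main result, Theorem \ref{thmMain}, is proved in section 6. It says that {\it $N(f)$ does not have the strong Lefschetz property in general}. For any $n\ge32$ and any $e\ge-n$, there is a curve with $d-2r=e$ such that, for
$$p=d+r-3n,\qquad q=2d-r+3n-6,$$
both spaces in \eqref{eqL} have dimension two and the map is singular for every line $L$. So no condition on $d-2r$, which measures the instability of $E_C$, implies the full property. Moreover, every exponent $q-p\ge154$ fails for some curve. We do not determine the least exponent which can fail. Our curves are singular, and the conjecture for smooth curves remains open.

\section{Preliminaries}

We set $T=3(d-2)$. One has $c_1(E_C)=1-d$, and there are identifications
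\begin{equation}\label{eqH}
H^0(X,E_C(k))=AR(f)_k,\qquad H^1(X,E_C(k))=N(f)_{k+d-1},
\end{equation}
compatible with the action of $S$. The bundle $E_C$ is stable if and only if $2r\ge d$. For these facts see \cite[Propositions 2.1 and 2.4]{Se} and \cite[Section 2]{DS}. By Serre duality, the maps \eqref{eqL} for $(p,q)$ and for $(T-q,T-p)$ are transposes of each other. The unordered splitting type of $E_C$ along $L$ is the pair $(d_1,d_2)$ such that $E_C|_L\simeq\OO_L(-d_1)\oplus\OO_L(-d_2)$.

The two claims below are \cite[Corollary 4.3]{DP} and \cite[Proposition 4.1]{Ma} respectively.

\begin{thm}\label{thmKnown}
For a generic line $L$, the following hold.
\begin{enumerate}
\item The map $\al_L:N(f)_p\to N(f)_{p+1}$ is injective for $p<T/2$.
\item The map $\al_L^2:N(f)_p\to N(f)_{p+2}$ has maximal rank for all $p$.
\end{enumerate}
\end{thm}

The first claim reduces our problem to the case $p+q=T$.

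\begin{lem}\label{lemSym}
Let $L$ be generic and let $p_0\le T/2$ be an integer. Assume that $\al_L^{T-2p}:N(f)_p\to N(f)_{T-p}$ is bijective for $p_0\le p\le T/2$. Then \eqref{eqL} has maximal rank if $p\ge p_0$ or $q\le T-p_0$, and in particular if $q-p\le T-2p_0+1$.
\end{lem}

\begin{proof}
By duality we may assume $p+q\le T$, and then $q\le T-p_0$. If $q\le T/2$, the map is injective by Theorem \ref{thmKnown} (1). Otherwise it is the composition of an injection $N(f)_p\to N(f)_{T-q}$ and a bijection $N(f)_{T-q}\to N(f)_q$.
\end{proof}

Next we recall Serre's construction, see \cite[Chapter 1, section 5]{OSS} and \cite[Chapter 5]{GH}. Let $Z\subset X$ be a finite local complete intersection not meeting the line $z=0$, and put $A=H^0(\OO_Z)$. Setting $z=1$, we identify $S_j$ with the polynomials in $x,y$ of degree at most $j$. Let $V_j\subset A$ be the image of $S_j$, so that $V_j=0$ for $j<0$ and $H^1(\I_Z(j))=A/V_j$ for all $j$. By Serre duality, the extensions
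\begin{equation}\label{eqSerre}
0\to\OO_X\to E\to\I_Z(c)\to0
\end{equation}
correspond to the linear forms $\phi:A\to\C$ vanishing on $V_{c-3}$. The sheaf $E$ is locally free if and only if the {\it residue pairing} $(g,h)\mapsto\phi(gh)$ on $A$ is nondegenerate. Orthogonal complements in $A$ refer to this pairing.

Finally, we need a classical property of the Schwarzian derivative $\{\sigma,u\}$. Recall that the ratio $\sigma$ of two independent solutions of $Y''=QY$ satisfies $\{\sigma,u\}=-2Q$.

\begin{lem}\label{lemSch}
Let $\sigma(u)$ be a nonconstant meromorphic germ, of local degree $\mu$ at $u=0$. If $\mu=1$, then $\{\sigma,u\}$ is holomorphic. If $\mu\ge2$, then
$$-\frac{u^2}{2}\{\sigma,u\}=\frac{\mu^2-1}{4}+\sum_{i\ge1}c_iu^i
\quad\text{with}\quad c_\mu=R_\mu(c_1,\dots,c_{\mu-1}),$$
where $R_\mu$ is a polynomial depending only on $\mu$, without constant or linear terms.
\end{lem}

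\begin{proof}
After a M\"obius transformation, $\sigma$ is holomorphic. The function $Y=(\sigma')^{-1/2}$ solves $Y''=-\frac12\{\sigma,u\}Y$, and up to a constant it equals $u^{(1-\mu)/2}\sum_{i\ge0}Y_iu^i$ with $Y_0=1$. This gives the first claim, the leading coefficient, and the relations $i(i-\mu)Y_i=c_i+\sum_{0<l<i}c_lY_{i-l}$. Solve them for $i<\mu$ and substitute in the one for $i=\mu$.
\end{proof}

\section{Jumping lines and the residue pairing on the Bourbaki scheme}

\begin{prop}\label{propH1}
For the bundle $E$ in \eqref{eqSerre} and any integer $t$, one has
$$H^1(X,E(t))=V_{-t-3}^\perp/V_{t+c},$$
and $S$ acts on these spaces by multiplication in $A$.
\end{prop}

\begin{proof}
The space $H^1(E(t))$ is the kernel of the connecting map
$$\delta:A/V_{t+c}\to H^2(\OO_X(t))=S_{-t-3}^*.$$
For $t=-3$ this map is $\phi$. Since $\delta$ is $S$-linear, we get $\delta(g)(h)=\phi(gh)$ for all $t$.
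\end{proof}

For a curve $C$, a nonzero syzygy of degree $r$ gives an extension \eqref{eqSerre} with
$$E=E_C(r),\qquad c=2r-d+1.$$
Here $Z$ is the scheme defined by the Bourbaki ideal of this syzygy \cite[Theorem 5.1]{DS}, and we choose coordinates so that it avoids $z=0$. By \eqref{eqH},
\begin{equation}\label{eqN}
N(f)_p=V_{d+r-4-p}^\perp/V_{p+r+2-2d}.
\end{equation}

Given a line $L$, let $m_L$ be the length of $Z\cap L$. Choose $\eta\in S_{m_L}$ whose restriction to $L$ defines $Z\cap L$, and write $\eta=\al_L\eta'$ in $A$. Let $\rho_L$ be the rank of the pairing
\begin{equation}\label{eqHank}
S_{\lfloor c/2\rfloor-1-m_L}\times S_{\lceil c/2\rceil-1-m_L}\to\C,\qquad (h,g)\mapsto\phi(\eta\eta'gh).
\end{equation}
This pairing does not depend on the choice of $\eta'$. It kills the multiples of $\al_L$, because $\phi(V_{c-3})=0$. Hence it is given by a Hankel matrix on binary forms.

\begin{thm}\label{thmSplit}
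Let $C:f=0$ be any reduced plane curve and let $L$ be any line. Then the unordered splitting type of $E_C$ along $L$ is
$$(r-m_L-\rho_L,\ d-1-r+m_L+\rho_L).$$
\end{thm}

\begin{proof}
Write $m=m_L$ and $\al=\al_L$. The section of $E$ vanishes on $L$ along $Z\cap L$, so we have an exact sequence
$$0\to\OO_L(m)\to E|_L\to\OO_L(c-m)\to0.$$
If $c\le2m+1$, it splits and $\rho_L=0$, as required.

Otherwise put $i=\lfloor c/2\rfloor-1\ge m$ and $j=\lceil c/2\rceil-1$. Since $H^0(E(-1))=0$, the map $S_j\to V_j$ is bijective, and Proposition \ref{propH1} gives
$$K:=H^0(E(-i-2)|_L)=\{v\in V_i^\perp:\al v\in V_j\}/V_{j-1}.$$
We have $V_i+\al A=A$ and $(\al A)^\perp=\Ann\al$, so multiplication by $\al$ is injective on $V_i^\perp$. The forms of degree $l$ whose class lies in $\al A$ are those in $\al S_{l-1}+\eta S_{l-m}$. Hence multiplication by $\al$ identifies $K$ with the space of $g\in(S/\al S)_{j-m}$ such that $\eta g\in\al V_i^\perp$. This condition means that
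$$\eta'g\in V_i^\perp+\Ann\al=(V_i\cap\al A)^\perp=(\al V_{i-1}+\eta V_{i-m})^\perp.$$
Orthogonality to $\al V_{i-1}$ is automatic, as $i+j-1=c-3$. Thus $\dim K=j-m+1-\rho_L$. On the other hand, if $E|_L=\OO_L(a)\oplus\OO_L(c-a)$ with $2a\ge c$, then $\dim K=a-i-1$. It follows that $a=c-m-\rho_L$.
\end{proof}

\begin{rk}
For $2r\le d$ one has $\rho_L=0$. We then recover \cite[Theorems 5.4 and 5.10]{DS}, which go back to Schwarzenberger \cite{Sch}. For $2r>d$ and $m_L=0$, the lower bound $d-1-r$ of \cite[Theorem 5.7]{DS} is replaced by the exact value $d-1-r+\rho_L$. The use of Hankel matrices and residues to detect jumping lines is classical, see \cite{AW} and the discussion of Hulsbergen bundles in \cite{Ba}.
\end{rk}

\section{Lefschetz type properties which hold for the Jacobian module}

We begin with the unstable case. The proof uses a Hessian criterion, as in \cite{MW}, and adapts the argument of Gordan and Noether \cite{GN} to functions of negative degree.

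\begin{thm}\label{thmUnst}
Assume that $2r<d$ and let $L$ be generic. Then the map \eqref{eqL} has maximal rank if $p\ge d+r-5$ or $q\le2d-r-1$. In particular, this holds if $q-p\le d-2r+5$.
\end{thm}

\begin{proof}
We may assume $Z\ne\emptyset$, since otherwise $N(f)=0$. Here $c\le0$, and $\al=\al_L$ is a unit in $A$. By \eqref{eqN}, for $p=d+r-4-j\le T/2$ the map $N(f)_p\to N(f)_{T-p}$ is
$$\al^{2j+n}:V_j^\perp\to A/V_j,\qquad\text{where } n=3-c>0.$$
It is bijective if and only if the form $\phi(\al^{-2j-n}gh)$ is nondegenerate on $V_j$. By Lemma \ref{lemSym}, it is enough to check this for $j=0,1$.

Consider the rational function $F(\al)=\phi(\al^{-n})$ on $S_1$. It is homogeneous of degree $-n$, and its polar locus in $\PP(S_1)$ is a union of lines dual to points of $Z$. Its derivative in the directions $h_1,\dots,h_m\in S_1$ is a nonzero constant times $\phi(h_1\cdots h_m\al^{-n-m})$. As $V_m=A$ for large $m$, we get $F\ne0$, which is the case $j=0$. For the same reason, $\partial_hF=0$ implies that $h=0$ in $A$. So for $j=1$ we have to show that the kernel of the Hessian of $F$ at a generic point consists of vectors $h$ with $\partial_hF=0$.

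If the Hessian has generic rank one, the image of $\nabla F$ is an irreducible cone of dimension one. Then $\nabla F$ has constant direction and the claim is clear. Assume that the generic rank is two, and let $h=h(\al)$ span the kernel. Differentiating $\sum_jF_{ij}h_j=0$ gives
$$\sum_jF_{ijl}h_j+\sum_jF_{ij}\partial_lh_j=0.$$
Contracting first with $h_i$ and then with $h_l$, we see that $\partial_hh$ lies in the kernel. So the integral curves of $h$ are lines, and $\nabla F$ is constant on them. By homogeneity,
\begin{equation}\label{eqGrad}
\nabla F(h+\epsilon\al)=\epsilon^{-n-1}\nabla F(\al).
\end{equation}
Thus $[h(\al)]$ lies in the polar locus of $F$. Suppose that $[h(\al)]$ is not constant. Then, for generic $\al$, it is a generic point of a polar line $\lambda=0$. At such a point $[\nabla F]$ is regular with value $[\nabla\lambda]$. By \eqref{eqGrad}, $\nabla F$ has constant direction, a contradiction. So we may take $h$ constant. Then $\partial_hF$ is a constant of negative degree, hence zero.
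\end{proof}

We turn to the stable case, and write $kL$ for the scheme $\al_L^k=0$.

\begin{thm}\label{thmCube}
Let $E$ be a stable rank two vector bundle on $X$ with $c_1(E)=0$. Then $H^0(E|_{3L})=0$ for a generic line $L$.
\end{thm}

Differentiating sections with respect to the line, as we do in Steps 1 and 2, is the idea behind the Grauert--M\"ulich theorem and the Ward correspondence, see \cite{OSS,AW}. The remaining steps are global.

\begin{proof}
Assume the contrary. Let $\check X=\PP(S_1)$ be the dual plane, let $\check P\subset\check X$ be the line dual to $P\in X$, and let $\al=0$ be the incidence variety in $X\times\check X$. By the Grauert--M\"ulich theorem, $E|_L$ is trivial for generic $L$. For such $L$, a section of $E|_{kL}$ vanishing on $L$ is zero. Hence, over a Zariski open set $U\subset\check X$, there is an algebraic family of sections $s_L\in H^0(E|_{3L})$ without zeros. We regard it as a section $s$ of the pull-back of $E$ to $X\times U$, defined modulo $\al^3$. Its first derivatives along $U$ are defined modulo $\al^2$, and its second derivatives modulo $\al$.

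\medskip
{\bf Step 1. A foliation.} Since $H^0(\OO_{2L})=\C$, the expression $\beta=s\wedge ds$ is a $1$-form on $U$. For $\check P$ meeting $U$, consider the rational map
$$\sigma_P:\check P\to\PP(E_P),\qquad L\mapsto[s_L(P)].$$
It is constant exactly when $\beta$ restricts to zero on $\check P$. If $\beta=0$, these maps define a rational section of $\PP(E)$, that is, a saturated subsheaf $\OO_X(m)\subset E$. On a generic line this subsheaf is generated by $s_L$, so $m=0$, contrary to stability. Hence $\beta$ defines a foliation on $\check X$, with finitely many singular points. We shrink $U$ so that $\beta$ has no zeros on it.

\medskip
{\bf Step 2. A tensor.} Let $(u,v)$ be local analytic coordinates on $U$, with $u$ constant on the leaves. Rescale $s$ so that $\beta=du$. Then $s\wedge s_u=1$ and $s\wedge s_v=0$ modulo $\al^2$. Differentiating, we get $s_u\wedge s_v=0$ and $s\wedge s_{uu}=0$ modulo $\al$. So $s_v$ vanishes modulo $\al$, and therefore modulo $\al^2$. It follows that
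\begin{equation}\label{eqODE}
s_v=s_{uv}=0,\qquad s_{uu}=Q(u,v)\,s\qquad\text{modulo }\al,
\end{equation}
for some function $Q$. Along a line $\check P$ transverse to the leaves and parametrized by $u$, the vector $s_L(P)\in E_P$ thus solves $Y''=QY$. Hence
\begin{equation}\label{eqQ}
\{\sigma_P,u\}=-2\,Q|_{\check P}.
\end{equation}

Now let $u$ be a first integral with $du\ne0$ near any regular point of the foliation. The left side of \eqref{eqQ} is a meromorphic function of $(P,L)$, and over $U$ it is independent of $P$. So it defines a meromorphic function $Q$ near this point. By the chain rule for the Schwarzian, a change of $u$ alters $Q\,du^2$ by a quadratic differential depending only on $u$. Therefore
$$\Psi=(dQ\wedge du)\otimes du$$
is a well defined meromorphic section of $\Omega^2_{\check X}\otimes\Omega^1_{\check X}$ outside a finite set. By Levi's extension theorem it is a rational section.

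We claim that $\Psi\ne0$. Otherwise $Q$ depends only on $u$. Replacing $u$ by a ratio of solutions of $Y''=QY$, we get $Q=0$. By \eqref{eqODE}, for $L$ in a small ball of $U$, the value of $s_u$ at $P\in L$ is then independent of $L$. This gives a holomorphic section of $E$ near a line $L$, nonzero on $L$. For large $k$ its restriction to $kL$ lifts to $X$, because $H^1(E(-k))=0$. This contradicts stability.

As $H^0(\Omega^1_{\check X}(-3))=0$, the tensor $\Psi$ has poles. Let $\Lambda$ be any irreducible polar curve.

\medskip
{\bf Step 3. The curve $\Lambda$ is invariant.} The function $Q$ has a pole along $\Lambda$. By \eqref{eqQ} and Lemma \ref{lemSch}, its restriction to a generic line through a generic point of $\Lambda$ has a double pole. The leading coefficient, with respect to $u$, lies in the discrete set of numbers $(\mu^2-1)/4$. If $\Lambda$ were transverse to the leaves, we could take $\Lambda:v=0$. The leading coefficient would then be a nonzero multiple of $(dv/du)^{-2}$, which varies with the line. So $\Lambda$ is invariant, say $\Lambda:u=0$, and for a fixed integer $\mu\ge2$ we have
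\begin{equation}\label{eqExp}
u^2Q=\frac{\mu^2-1}{4}+\theta(v)u+O(u^2).
\end{equation}
Thus $\Psi$ has a logarithmic pole along $\Lambda$, with residue $\theta'(v)\,dv\wedge du$, and $\theta'\ne0$.

\medskip
{\bf Step 4. The curve $\Lambda$ is a line.} Take affine coordinates $(a,b)$ centered at a generic point of $\Lambda$, with $b=0$ the tangent line. Take $v=a$ and write
$$b=b_0(a)+b_1(a)u+O(u^2),\qquad b_0(a)=\kappa a^2+O(a^3),\qquad b_1(0)\ne0.$$
On the line $b=\epsilon a$, set $a=\epsilon\tilde a$ and $u=\epsilon^2\tilde u$. Then $\tilde a=\kappa\tilde a^2+b_1(0)\tilde u+O(\epsilon)$, and \eqref{eqExp} becomes
$$u^2Q=\frac{\mu^2-1}{4}+\epsilon^2\theta(0)\tilde u+\epsilon^3\theta'(0)\tilde a\tilde u+O(\epsilon^4).$$
Apply Lemma \ref{lemSch} with the coordinate $\tilde u$. All the $c_i$ are $O(\epsilon^2)$, so $c_\mu=O(\epsilon^4)$. Hence the coefficient of $\tilde u^{\mu-1}$ in $\tilde a$ vanishes for $\epsilon=0$. This coefficient is a Catalan number times $b_1(0)^{\mu-1}\kappa^{\mu-2}$. So $\kappa=0$ at a generic point, and $\Lambda$ is a line.

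We now repeat the argument with a different scaling. Let $(a,b)$ be any affine coordinates with $\Lambda:b=0$. On the line $b=\epsilon(a-a_0)$, with $a_0$ generic, set $u=\epsilon\tilde u$. Then
$$a=a_0+b_1(a)\tilde u+O(\epsilon),\qquad u^2Q=\frac{\mu^2-1}{4}+\epsilon\,\theta(a)\tilde u+O(\epsilon^2).$$
By Lemma \ref{lemSch}, the coefficient of $\tilde u^{\mu-1}$ in $\theta(a)$ vanishes for $\epsilon=0$. By the Lagrange inversion formula, this says that
\begin{equation}\label{eqLag}
\frac{d^{\mu-2}}{da^{\mu-2}}\left(\theta'(a)\,b_1(a)^{\mu-1}\right)=0.
\end{equation}

\medskip
{\bf Step 5. The contradiction.} The residue of $\Psi$ along $\Lambda$ is a nonzero rational section of $\OO_\Lambda(-3)$, so it has a pole. Choose affine coordinates centered at this pole, with $\Lambda:b=0$, and write $\Psi=(da\wedge db)\otimes\omega$. By Steps 3 and 4, near the origin $\omega$ has only logarithmic poles, along lines through the origin. Hence $g=\omega(a\partial_a+b\partial_b)$ is holomorphic there. In the chart $b=at$ of the blow-up of the origin,
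$$\Psi=(da\wedge dt)\otimes\left(g\,da+H\,\frac{dt}{t}\right),$$
where, near $a=t=0$, the function $H$ has poles at most along $a=0$. The residue of $\omega$ along $\Lambda$ is $H(a,0)/a$, and it has a pole. So $H$ has order at most zero along the exceptional curve $a=0$. Consequently this curve is not invariant.

We show that $\Psi$ has no pole along it. The curves $a=\text{const}\ne0$ are lines $\check P$. On them $\sigma_P$ is a ratio $f_1(a,t)/f_2(a,t)$ of polynomials, up to a M\"obius transformation depending on $a$. We may take for $f_1,f_2$ a $\C[a]$-basis of
$$(\C(a)f_1+\C(a)f_2)\cap\C[a,t].$$
Then $f_1(0,t)$ and $f_2(0,t)$ are linearly independent. Near a generic point of $a=0$ there is a first integral $u$ with $u_t\ne0$, and \eqref{eqQ} shows that $Q$ is holomorphic there. Hence so is $\Psi$.

It follows that $H$ is holomorphic and $H(0,0)\ne0$. The foliation $H\,dt+tg\,da=0$ is then regular at $a=t=0$, and has a first integral $u$ equal to $t$ times a unit. For this $u$, the function $b_1(a)$ has a simple zero at $a=0$. Comparing residues gives $\theta'(a)u_t(a,0)=H(a,0)$, so $\theta'$ is a unit at $a=0$. Thus $\theta'b_1^{\mu-1}$ has a zero of order exactly $\mu-1$, which contradicts \eqref{eqLag}.
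\end{proof}

\begin{cor}\label{corCube}
Let $C:f=0$ be any reduced plane curve and let $L$ be generic. Then \eqref{eqL} has maximal rank for $q-p\le3$. If $d$ is odd, this holds for $q-p\le4$.
\end{cor}

\begin{proof}
For $2r<d$ use Theorem \ref{thmUnst}. For $d$ even, use Theorem \ref{thmKnown} (2) and Lemma \ref{lemSym} with $p_0=T/2-1$. For $d$ odd and $2r>d$, Theorem \ref{thmCube} applies to $E=E_C((d-1)/2)$. It shows that $\al_L^3:H^1(E(-3))\to H^1(E)$ is injective, hence bijective by duality. Now use Theorem \ref{thmKnown} (1) and Lemma \ref{lemSym} with $p_0=(T-3)/2$.
\end{proof}

\section{Curves with a prescribed bundle of logarithmic vector fields}

Our counterexamples will be constructed as vector bundles. The following result turns them into curves.

\begin{prop}\label{propReal}
For any rank two vector bundle $E$ on $X$, there are binary forms $P,Q,\Delta\in\C[x,y]$ such that the curve
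$$C:\ f=yP\left((Pz+Q)^2-\Delta\right)=0$$
is reduced and $E_C$ is a twist of $E$.
\end{prop}

\begin{proof}
Let $U=X\setminus\{(0:0:1)\}$. Let $\pi:Y\to\PP^1$ be the ruling of the blow-up of $X$ at $(0:0:1)$, and let $D=Y\setminus U$ be the exceptional section.

\medskip
{\bf Step 1.} We extend $E|_U$ to a bundle on $Y$ whose restriction to every fiber is $\OO\oplus\OO(-1)$. We use elementary transformations along $D$. Start with any locally free extension $G$. Call $a-b$ the gap of a fiber on which $G$ is $\OO(a)\oplus\OO(b)$, with $a\ge b$. Let $g$ be the generic gap and $M$ the largest one. Mark the finitely many fibers with gap greater than $g$, and one more fiber if $g>0$.

Choose a quotient line bundle $\mathcal L$ of $G|_D$ onto which the summand $\OO(a)$ of each marked fiber maps nontrivially. This is possible, since $\PP(G|_D)$ has sections with prescribed values at finitely many points. The kernel $G'$ of $G\to\mathcal L$ is locally free. On each fiber it is the kernel of a surjection from $G$ to a sheaf of length one. So each gap changes by one, and it decreases on the marked fibers. Hence
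$$g'=|g-1|,\qquad M'\le\max(M-1,g+1).$$
By iteration we reach $g=1$ and $M\le2$, and then $M=1$ by parity. A twist by a multiple of $D$ gives the required bundle $G$.

Now $\pi^*\pi_*G$ is a line subbundle of $G$, and the class of the resulting extension lies in $H^1$ of a line bundle of degree one on the fibers. On the covering $\{x\ne0\}$, $\{y\ne0\}$ it is represented by a cocycle of degree at most one in $z$. So, after twisting $E$, we have an extension
\begin{equation}\label{eqU}
0\to\OO_U(-e)\to E|_U\to\OO_U\to0
\end{equation}
with class $\xi_0+z\xi_1$. Here $\xi_0,\xi_1$ are elements of degrees $-e$ and $-e-1$ in $H=\bigoplus_kH^1(\PP^1,\OO(k))$.

\medskip
{\bf Step 2.} Take $m$ so large that all binary forms of degree $m-1$ kill $\xi_0$ and $\xi_1$, and that $b=2m-1-e>m$. Let $\Delta$ be a binary form of degree $2b$, prime to $y$, with exactly $m$ distinct roots. Dividing $\Delta_x$ and $\Delta$ by their greatest common divisor, we get coprime forms $g_1,g_2$ of degrees $m-1$ and $m$. Let $\omega\in H$ be the class of their Koszul sequence
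$$0\to\OO(1-2m)\to\OO(1-m)\oplus\OO(-m)\to\OO\to0$$
on $\PP^1$. The cohomology sequence shows that $\omega$ generates the submodule of $H$ killed by $g_1$ and $g_2$. Hence $\xi_1=P\omega$ and $\xi_0=Q\omega$, with $\deg P=b-1$ and $\deg Q=b$.

We may add to $P$ and $Q$ generic elements of the ideal $(g_1,g_2)$, which has no base points in these degrees. So we may assume that $P$ is squarefree and prime to $y\Delta(Q^2-\Delta)$. Put $w=Pz+Q$. The pull-back to $U$ of the Koszul sequence, pulled back further along multiplication by $w$, has class $w\omega=\xi_0+z\xi_1$. Its middle term is the syzygy sheaf of $(w,g_1,g_2)$. By \eqref{eqU} this sheaf is a twist of $E$ on $U$, hence on $X$ by reflexivity.

\medskip
{\bf Step 3.} As a polynomial in $z$, the form $w^2-\Delta$ has coprime coefficients and nonzero discriminant. So $f=yP(w^2-\Delta)$ is reduced. The module $AR(f)$ is isomorphic to the module of derivations tangent to $C$, modulo the Euler derivation. Since $y$ divides $f$, it is also isomorphic to the module of derivations tangent to $C$ which kill $y$. A derivation which kills $y$ and is tangent to $P=0$ has the form $Pv\,\partial_x+v'\partial_z$. It is tangent to $w^2=\Delta$ if and only if
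$$2w(vw_x+v')-v\Delta_x=h(w^2-\Delta)$$
for some $h\in S$, that is,
$$(2vw_x+2v'-hw)\,w-v\Delta_x+h\Delta=0.$$
Hence $AR(f)\simeq\Syz(w,\Delta_x,\Delta)\simeq\Syz(w,g_1,g_2)$, up to shifts. The last isomorphism holds because $w$ is prime to $\Delta$.
\end{proof}

An Artinian complete intersection $S/(f_1,f_2,f_3)$ is the first cohomology module of its syzygy bundle. So Corollary \ref{corCube} and Proposition \ref{propReal} give the following extension of \cite{HMNW,FFP} and of \cite[Proposition 4.1]{Ma}.

\begin{cor}\label{corCI}
For any rank two bundle $E$ on $X$ and a generic line $L$, multiplication by $\al_L^3$ on $\bigoplus_kH^1(E(k))$ has maximal rank in each degree. The same holds for $\al_L^4$ if $c_1(E)$ is even. In particular, this applies to any graded Artinian complete intersection $S/(f_1,f_2,f_3)$, with $c_1=-\sum\deg f_i$.
\end{cor}

\section{Some counterexamples}

\begin{thm}\label{thmMain}
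Let $n\ge32$ and $e\ge-n$ be integers, and set $k=6n-6+e$. There is a reduced plane curve $C:f=0$ with $d-2r=e$ such that, for $p=d+r-3n$, the following hold.
\begin{enumerate}
\item $p+k=T-p$ and $\dim N(f)_p=\dim N(f)_{p+k}=2$.
\item For every line $L$, the map $\al_L^k:N(f)_p\to N(f)_{p+k}$ has rank at most one.
\end{enumerate}
In particular, $N(f)$ does not have the strong Lefschetz property.
\end{thm}

The bundle $E_C$ is stable for $e\le0$ and unstable for $e>0$. The intervals $[5n-6,6n-6]$ cover all integers $k\ge154$, so each of these exponents occurs with a stable bundle.

We will construct a scheme $Z$, supported at one point, from three polynomials $\psi_0,\psi_1,\psi_2$. The map in (2) is given by a symmetric $2\times2$ matrix, and each $\psi_m$ controls one of its entries. The weights $w_m$ below are chosen to make this matrix singular. Lemma \ref{lemCover} ensures that $N(f)_p$ has dimension only two.

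For $0\le i\le n-3$ and $0\le l\le n-1$, put
$$\mu=n-3-i,\qquad \nu=k-2n+4+i+l,$$
and define the positive integers
$$w_0(i,l)=\nu(\nu-1),\quad w_1(i,l)=(\mu+1)(\nu-1),\quad w_2(i,l)=(\mu+1)(\mu+2).$$
They have the following properties.
\begin{enumerate}
\item[(a)] The ratios $w_1/w_0=(\mu+1)/\nu$ and $w_2/w_1=(\mu+2)/(\nu-1)$ are strictly decreasing in $i$ and in $l$. The first is smaller than the second.
\item[(b)] The three polynomials $w_m(i,i)$ form a basis of the polynomials of degree at most two in $i$. To see this, evaluate them at $i=n-2$ and $i=n-1$.
\end{enumerate}
For a polynomial $\gamma=\sum\gamma_{il}x^iy^l$, with $(i,l)$ in the above range, set
$$\psi_m(\gamma)=\sum_{i,l} w_m(i,l)\gamma_{il}x^iy^l$$
and
$$W(\gamma)=x\psi_0(\gamma)S_{n-3}+\psi_1(\gamma)S_{n-3}+\psi_2(\gamma)S_{n-4}.$$
As before, $S_j$ stands for the polynomials in $x,y$ of degree at most $j$.

\begin{lem}\label{lemCover}
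There is a $\gamma$ with $\gamma_{00}=1$ such that $W(\gamma)$ maps onto $B=\C[x,y]/(x^n,y^n)$.
\end{lem}

\begin{proof}
{\bf Step 1.} Put $t=xy$, $\gamma^0=\sum_{i=0}^{n-3}\epsilon^{i^2}t^i$ and $\chi_m=\psi_m(\gamma^0)$. Consider the sequence
$$\Sigma:\quad \chi_0,\ \chi_1,\ \chi_2,\ t\chi_0,\ t\chi_1,\ t\chi_2,\ t^2\chi_0,\ \dots$$
and let $\Sigma'$ be obtained by removing its first term. We claim that, for generic $\epsilon$ and all $\ell\le n+1$, {\it the first $\ell$ terms of either sequence form a basis of $\C[t]/(t^\ell)$}.

The coefficient of $t^a$ in $t^s\chi_m$ is $w_m(a-s,a-s)\epsilon^{(a-s)^2}$ if $0\le a-s\le n-3$, and zero otherwise. The terms of the determinant correspond to the matchings of the rows $a$ with the columns $(s,m)$. By the rearrangement inequality, $\sum(a-s)^2$ is minimal exactly when $s$ is a nondecreasing function of $a$. This means $s=\lfloor a/3\rfloor$ for $\Sigma$ and $s=\lfloor(a+1)/3\rfloor$ for $\Sigma'$. In both cases $0\le a-s\le n-3$. So the coefficient of the lowest possible power of $\epsilon$ is a product of determinants $\det(w_m(i,i))$ of size at most three, with consecutive values of $m$ and distinct values of $i$. These are nonzero by (a) and (b). The claim follows, and we fix such an $\epsilon$.

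\medskip
{\bf Step 2.} Grade $B$ by giving $x$ weight $1$ and $y$ weight $-1$. Multiplication by $x^\delta$ for $\delta>0$, or by $y^{-\delta}$ for $\delta\le0$, identifies $\C[t]/(t^\ell)$ with the component $B_\delta$, where $\ell=n-|\delta|$. Under this identification, the image of $W(\gamma^0)$ contains all the terms $t^s\chi_m$ with
\begin{equation}\label{eqSeg}
2s+m\le\ell-2,
\end{equation}
taken from $\Sigma$ if $\delta>0$ and from $\Sigma'$ if $\delta\le0$. For $\ell\ge2$ these terms form an initial segment, of length $\ell-2+\lfloor\ell/2\rfloor$ in $\Sigma$ and one less in $\Sigma'$. This length is at least $\ell$ when $\ell\ge4$, respectively $\ell\ge6$. By Step 1, the image of $W(\gamma^0)$ therefore contains
$$B'=\bigoplus_{6-n\le\delta\le n-4}B_\delta.$$

\medskip
{\bf Step 3.} We perturb $\gamma^0$ to reach the remaining weights. By Step 1, some linear combination $\sum_mh_m(t)\chi_m$ of the first $n+1$ terms of $\Sigma'$ is congruent to $t^n$ modulo $t^{n+1}$. Here $h_0(0)=0$. We cannot have $h_1(0)=h_2(0)=0$, since division by $t$ would then give a relation modulo $t^{n-1}$ among the first $n-1$ terms of $\Sigma$. As $\sum_mh_m(0)w_m(0,0)=0$, property (a) gives $\sum_mh_m(0)w_m(i,l)\ne0$ for all $(i,l)\ne(0,0)$.

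Take $\gamma=\gamma^0+\tau(x^{n-4}+y^{n-5})$. In $B$ we have
$$\sum_mh_m\psi_m(\gamma)=\tau\Theta,\qquad \Theta=e_1(t)x^{n-4}+e_2(t)y^{n-5},$$
where $e_1,e_2$ are units independent of $\tau$. Since $n\ge32$, the first $n+1$ terms of $\Sigma'$ satisfy \eqref{eqSeg} with $\ell=n-8$. Hence, for $\tau\ne0$, the image of $W(\gamma)$ contains $S_8\Theta$. Surjectivity is an open condition in $\tau$, so it is enough to show that $W(\gamma^0)+S_8\Theta$ maps onto $B$. Modulo $B'$ we have
$$x^iy^l\Theta\equiv
\begin{cases}
e_1\,x^{n-4+i}y^l&\text{for }0\le l<i\le3,\\
e_2\,x^iy^{n-5+l}&\text{for }0\le i\le l\le4.
\end{cases}$$
The elements of the first kind span the $B_\delta$ with $\delta\ge n-3$. Those of the second kind span the $B_\delta$ with $\delta\le5-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
{\bf Step 1. The scheme.} Let $(R,\mm)$ be the local ring of $\C^2$ at the origin. Take $\gamma$ as in Lemma \ref{lemCover} and put $\psi_m=\lambda^m\psi_m(\gamma)$, with $\lambda\in\C^*$. The $\psi_m$ are units of $R$, and so is $\psi_1^2-\psi_0\psi_2$, by (a). Define
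$$u=\psi_1y^n+\psi_2x^{n-1},\qquad v=\psi_1x^n+\psi_0xy^n,\qquad I=(x^{n-1}v,\ y^nu).$$
Since $\psi_1v-x\psi_0u=(\psi_1^2-\psi_0\psi_2)x^n$, we have
$$(u,v)=\left(x^n,\ y^n+\lambda\frac{\psi_2(\gamma)}{\psi_1(\gamma)}x^{n-1}\right).$$
The ideal on the right contains $(x^n,y^{2n})$ for all $\lambda\in\C$, and it equals $(x^n,y^n)$ for $\lambda=0$. By Lemma \ref{lemCover} and semicontinuity of the rank in $R/(x^n,y^{2n})$, we can fix $\lambda\ne0$ such that
\begin{equation}\label{eqW}
W(\gamma)+(u,v)=R.
\end{equation}
The ideals $(x,y)$, $(x,u)$, $(v,y)$ and $(v,u)$ are $\mm$-primary, hence so is $I$. Let $Z$ be the local complete intersection with ring $A=R/I$.

\medskip
{\bf Step 2. The pairing.} Consider the Grothendieck residue
$$\phi_0(g)=\Res\begin{bmatrix}\psi_1g\,dx\wedge dy\\ x^{n-1}v,\ y^nu\end{bmatrix}.$$
It defines a nondegenerate pairing on $A$, by local duality \cite[Chapter 5]{GH}. Write $[x^iy^l]g$ for a Taylor coefficient of $g$. By the transformation law for residues, we may cancel a factor between the numerator and a denominator, and reduce one denominator modulo the other. This gives
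\begin{equation}\label{eqRes}
\phi_0(ug)=[x^{2n-2}y^{n-1}]g,\qquad \phi_0(vg)=[x^{n-2}y^{2n-1}]g.
\end{equation}
Set $\phi(g)=\phi_0(g-\bar g)$, where $\bar g$ is the Taylor polynomial of $g$ of degree $n-2$. This is well defined on $A$, because $I\subset\mm^{2n-1}$. The form $\phi$ vanishes on $V_{n-2}$. It agrees with $\phi_0$ on $\mm^{n-1}A$, which contains $u$, $v$ and the socle of $A$. So $\phi$ also defines a nondegenerate pairing and satisfies \eqref{eqRes}.

Put $c=1-e$. Then $c-3\le n-2$, so $\phi$ defines a vector bundle $E$ as in \eqref{eqSerre}. We have $H^0(E(-1))=H^0(\I_Z(c-1))=0$, since $I\subset\mm^{2n-1}$. For the curve $C$ given by Proposition \ref{propReal}, it follows that $E=E_C(r)$. Hence $c=2r-d+1$, that is, $d-2r=e$.

Set $j=3n-4$. Then $p=d+r-4-j$ and $p+k=2d-r-2+j=T-p$. By \eqref{eqN}, and since $c-3-j<0$, the map we have to study is
\begin{equation}\label{eqMap}
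\al_L^k:V_j^\perp\to A/V_j.
\end{equation}

\medskip
{\bf Step 3. The elements $u,v$ form a basis of $V_j^\perp$.} The two monomials in \eqref{eqRes} have degree $j+1$, so $u$ and $v$ are independent elements of $V_j^\perp$. All the other monomials outside the ideal
$$J=(x^{2n-1},\ x^{n-1}y^n,\ y^{2n})\supset I$$
have degree at most $j$. So it is enough to show that $V_j$ contains $J/I$. Put $\zeta=x^{n-1}y^n/\psi_1$. In $A$ we have $u\zeta=v\zeta=0$ and
$$x^{2n-1}=-x\psi_0\zeta,\qquad x^{n-1}y^n=\psi_1\zeta,\qquad y^{2n}=-\psi_2\zeta.$$
Hence $J/I=R\zeta$, and $V_j$ contains
$$x^{2n-1}S_{n-3}+x^{n-1}y^nS_{n-3}+y^{2n}S_{n-4}=W(\gamma)\zeta.$$
By \eqref{eqW}, this space is $R\zeta$. This proves (1).

\medskip
{\bf Step 4. The kernel.} Let $\al=1+ax+by$. By Step 3, the map \eqref{eqMap} is represented by the Gram matrix of the form $\phi(\al^kgh)$ in the basis $v,u$. Denote its entries by
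$$G_0=\phi(\al^kv^2),\qquad G_1=\phi(\al^kuv),\qquad G_2=\phi(\al^ku^2).$$
From \eqref{eqRes} and the definition of $u$ and $v$, we get
\begin{align*}
G_m&=[x^{n-3+m}y^{n-1}](\psi_m\al^k)\\
&=\lambda^m\sum_{i,l}\gamma_{il}\,\frac{w_m(i,l)\,k!}{(\mu+m)!\,(n-1-l)!\,(\nu-m)!}\,a^{\mu+m}b^{n-1-l}.
\end{align*}
By the choice of the weights,
$$\frac{w_m(i,l)}{(\mu+m)!\,(\nu-m)!}=\frac{1}{\mu!\,(\nu-2)!}\qquad\text{for }m=0,1,2.$$
Therefore $G_m=(\lambda a)^mG_0$, and $u-\lambda av$ lies in the kernel of \eqref{eqMap}. So the determinant of \eqref{eqMap} vanishes for all lines not passing through $(0:0:1)$, and hence for all lines. This proves (2).
\end{proof}

\begin{rk}
(i) Hulek's jumping lines of the second kind are detected by the map $\al_L^2$ between dual degrees, and they form a curve \cite{Hu}. Theorem \ref{thmCube} says that the analogous locus for $\al_L^3$ is still a proper subset of the dual plane. Theorem \ref{thmMain} shows that for higher powers this locus can be the whole dual plane, even for a stable bundle.

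\noindent (ii) In particular, the weak Lefschetz theorem of \cite{FFP} for rank two bundles on $\PP^2$ has no strong analogue. A proof of the strong Lefschetz property for smooth plane curves, or for complete intersections in three variables, must use more than the rank and the stability of the syzygy bundle.
\end{rk}

\end{document}
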